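\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\def\AA{\mathcal A}\def\BB{\mathcal B}\def\DD{\mathcal D}\def\EE{\mathcal E}
\def\GG{\mathcal G}\def\SS{\mathcal S}\def\TT{\mathcal T}\def\VV{\mathcal V}
\def\XX{\mathbb X}\def\PP{\mathbb P}\def\II{\mathbb I}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Shv}{Sh}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Grpd}{Grpd}
\DeclareMathOperator{\map}{map}
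\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\op}{\mathrm{op}}
\newcommand{\CatS}{\Cat_\infty}
\newcommand{\Comma}[3]{{#1}\downarrow_{#2}{#3}}

\title{Directed $\infty$-topoi and the structure of $(\infty,2)$-topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that three classes of $(\infty,2)$-categories coincide: the presentable ones with fibrational descent and pullback-stable essential surjections, the left exact localisations of presheaf $(\infty,2)$-categories, and those formed by the categories internal to an $\infty$-topos with a suitable interval. Each of them therefore consists of the Rezk types in a model of simplicial type theory. We also characterise those of the form $\Cat(\BB)$, and show that the hypercomplete ones, but not all others, can be covered by some $\Cat(\BB)$.
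\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation}
Most functors with values in $\CatS$ are constructed by writing down a cocartesian fibration and applying Lurie's straightening theorem~\cite{htt}. Martini~\cite{martini} proved that this method is also available in the $(\infty,2)$-category $\Cat(\BB)$ of categories internal to an $\infty$-topos $\BB$. Abell\'an and Martini~\cite{am} then turned straightening into an axiom. They define an \emph{$(\infty,2)$-topos} to be a presentable $(\infty,2)$-category with \emph{fibrational descent}, which amounts to asking that cartesian and cocartesian fibrations be exponentiable and have classifying objects.

Their aim is a directed counterpart of the relation between $\infty$-topoi and homotopy type theory. However, a general $(\infty,2)$-topos looks very different from $\Cat(\BB)$. It need not have opposite categories, and it can have non-initial objects with empty core. Its objects therefore cannot be described as simplicial groupoids, and it is concluded in~\cite{am} that only part of synthetic category theory can be interpreted in it. This leaves two questions. What are the $(\infty,2)$-categories in which straightening holds? And is there a type theory for them, as there is for $\infty$-topoi by Shulman's theorem~\cite{shulman}?

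We show that they do consist of internal categories, provided that one lets the interval vary. A $\BB$-category is an object of the $\infty$-topos $\Fun(\Delta^\op,\BB)$ that satisfies the Segal condition and univalence with respect to the interval $\Delta^1$. Such conditions make sense in any $\infty$-topos $\EE$ with an interval $\II$, and they define an $(\infty,2)$-category $\Cat(\EE,\II)$. For our purposes an interval is an algebraic morphism from cubical $\infty$-groupoids to $\EE$. We call $(\EE,\II)$ \emph{directed} if $(-)^{\II}$ preserves colimits, the maps between cubes are the expected ones, and a family over a cube is detected by its sections over cubes (Definition~\ref{def:directed}). Our main result is the following.

\begin{maintheorem}
For a presentable $(\infty,2)$-category $\XX$, the following are equivalent:
\begin{enumerate}
\item $\XX$ satisfies fibrational descent, and its essential surjections are stable under base change;
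\item $\XX$ is an accessible localisation of an $(\infty,2)$-category of $\CatS$-valued presheaves whose reflector preserves finite limits and powers by $\Delta^1$;
\item $\XX\simeq\Cat(\EE,\II)$ for a directed $\infty$-topos $(\EE,\II)$.
\end{enumerate}
\end{maintheorem}

We call these $(\infty,2)$-topoi \emph{regular}. The implication from (3) to (1) extends straightening from $\Cat(\BB)$ to all directed $\infty$-topoi. The reverse implication says that there are no other regular examples. Regularity is not automatic, since it fails for idempotent complete $\infty$-categories. But every $(\infty,2)$-topos is a reflective subcategory of a regular one, with the same left and right fibrations over its objects (Theorem~\ref{thm:general}). We also prove the equivalence of (2) and (3) for $(\infty,n)$-categories, for every $n\geq2$ (Theorem~\ref{thm:representation}).

The theorem has the following consequences.
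\begin{itemize}
\item Every regular $(\infty,2)$-topos is the $(\infty,2)$-category of \emph{all} Rezk types in a model of simplicial type theory. This model has univalent universes of cocartesian fibrations that are themselves Rezk types (Theorem~\ref{thm:typeTheory}).
\item Martini's theorem has a converse. The $(\infty,2)$-categories $\Cat(\BB)$ are exactly the regular $(\infty,2)$-topoi in which each object receives an essential surjection from a groupoid (Theorem~\ref{thm:recognition}).
\item Every hypercomplete regular $(\infty,2)$-topos has a conservative functor to some $\Cat(\BB)$ that preserves colimits, finite limits and powers by $\Delta^1$ (Theorem~\ref{thm:covering}). Without hypercompleteness this is false (Proposition~\ref{prop:invisible}).
\end{itemize}

The difficulty in passing from (1) to (2) is that fibrational descent only controls oriented pullbacks. Moreover, colimits in $\XX$ are not universal, so the usual proof of Giraud's theorem does not apply. We observe that pullbacks of bifibrations are retracts of oriented pullbacks, and that the map which measures the failure of a functor to be fully faithful is a map of bifibrations. This reduces left exactness to a question about essential surjectivity in finitely many steps, so that no hypercompleteness is needed. To obtain $\EE$, we regard $\CatS$-valued presheaves as presheaves of cubical $\infty$-groupoids and impose the same sheaf condition on the latter. Conversely, we prove that every directed $\infty$-topos is a left exact localisation of such enriched presheaves.

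\subsection*{Structure of the paper}
In \S~\ref{sec:preliminaries} we collect the results that we use. The equivalence of (1) and (2) is proved in \S~\ref{sec:exactness}, and that of (2) and (3) in \S~\ref{sec:directed}. The three consequences above are derived in \S~\ref{sec:applications}.

\subsection*{Related work}
We use the main theorem of~\cite{am}, recalled as Theorem~\ref{thm:am}, as a black box. In particular, we do not give a new proof of~\cite{martini}. For ordinary $2$-categories, the Giraud theorem and the role of regularity in it are due to Street~\cite{street}; see also~\cite{bourkeGarner}. The topology of essential surjections and the condition of having enough groupoids are familiar from that setting, for instance from Shulman's notes~\cite{shulman2}. Bourke~\cite{bourke} characterised $2$-categories of strict internal categories. A description of $(\infty,2)$-topoi by effective congruences, due to Loubaton, is announced in~\cite{am}; compare~\cite{loubaton}. Our proof does not use congruences.

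Simplicial type theory was introduced by Riehl and Shulman~\cite{rs}, and its cocartesian fibrations were studied by Buchholtz and Weinberger~\cite{bw}. Its standard models are the $\infty$-topoi $\Fun(\Delta^\op,\BB)$, for which Cavallo, Riehl and Sattler~\cite{crs} prove directed univalence. The idea of passing to cubes so that $(-)^{\II}$ has a right adjoint comes from~\cite{lops,wl} and from Gratzer, Weinberger and Buchholtz~\cite{gwb,gwb2}. Our axioms are close to theirs, but do not involve cores or opposites.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{$\infty$-topoi}
We write $\SS$ for the $\infty$-category of $\infty$-groupoids. An \emph{algebraic morphism} of $\infty$-topoi is a left exact cocontinuous functor. For $\BB$-categories we follow~\cite[\S~2.6]{martini}. We use the following facts.
\begin{enumerate}
\item[(T1)] A reflector on an $\infty$-category with finite limits is left exact if and only if the maps that it inverts are stable under base change~\cite[Proposition~6.2.1.1]{htt}.
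\item[(T2)] If $\mathcal C$ is small and has finite limits and $\EE$ is an $\infty$-topos, then the cocontinuous extension $\PSh(\mathcal C)\to\EE$ of a left exact functor is left exact~\cite[Proposition~6.1.5.2]{htt}.
\item[(T3)] Let $S$ be a small set of maps in an $\infty$-topos $\EE$. An \emph{$S$-sheaf} is an object that is local for all base changes of the maps in $S$ and of their iterated diagonals. The $S$-sheaves form an accessible left exact localisation $\Shv(\EE,S)$, whose reflector is the initial algebraic morphism that inverts $S$~\cite[Theorem~4.3.3]{abfj}.
\end{enumerate}

\subsection{Enriched presheaves}
Let $\VV$ be a presentable cartesian closed $\infty$-category. A \emph{presentable $\VV$-category} is a $\VV$-module in presentable $\infty$-categories. It has tensors $K\otimes x$, powers $x^K$ and mapping objects $\hom(x,y)\in\VV$. A \emph{localisation} of it is an accessible reflective subcategory that is closed under powers. Limits and colimits always refer to the underlying $\infty$-category.

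For a small $\VV$-category $I$, we write $I_0$ for the underlying $\infty$-category, $\PSh_\VV(I)$ for the presentable $\VV$-category of enriched presheaves, and $h_c$ for the presheaf represented by $c$. We use two of its properties~\cite{hinich,heine}.
\begin{enumerate}
\item[(P1)] The evaluation functors $\ev_c\simeq\hom(h_c,-)$ are jointly conservative and preserve limits, colimits, tensors and powers.
\item[(P2)] Cocontinuous $\VV$-linear functors from $\PSh_\VV(I)$ to a presentable $\VV$-category correspond by restriction to $\VV$-functors out of $I$. Their right adjoints are the restricted Yoneda embeddings.
\end{enumerate}

\subsection{$(\infty,2)$-topoi}
A presentable $(\infty,2)$-category is a presentable $\CatS$-category. The \emph{oriented pullback} of a cospan is $\Comma{x}{z}{y}=x\times_z z^{\Delta^1}\times_z y$. In particular $x^{\Delta^1}=\Comma{x}{x}{x}$.

\begin{theorem}[{\cite[Theorem~1]{am}}]
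\label{thm:am}
For a presentable $(\infty,2)$-category $\XX$, the following are equivalent:
\begin{enumerate}
\item $\XX$ satisfies fibrational descent;
\item cartesian and cocartesian fibrations in $\XX$ are exponentiable, and for sufficiently large regular $\kappa$ the relatively $\kappa$-compact ones have classifiers;
\item $\XX$ is a localisation of some $\PSh_{\CatS}(I)$ whose reflector preserves oriented pullbacks.
\end{enumerate}
\end{theorem}

Such an $\XX$ is an \emph{$(\infty,2)$-topos}, and the reader may take (3) as the definition. A classifier for cocartesian fibrations is a cocartesian fibration $\Omega_\ast\to\Omega$ such that pullback identifies $\hom(x,\Omega)$ with the $\infty$-category of relatively $\kappa$-compact cocartesian fibrations over $x$. This is the straightening equivalence in $\XX$. An object $x$ is a \emph{groupoid} if $x\to x^{\Delta^1}$ is an equivalence. The groupoids form an $\infty$-topos $\Grpd(\XX)$, whose inclusion into $\XX$ has a left adjoint and a right adjoint $(-)^\simeq$~\cite{am}.

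We call a localisation as in (3) a \emph{presentation} of $\XX$. It is \emph{subcanonical} if $\XX$ contains the representable presheaves.

\begin{lemma}
\label{lem:subcanonical}
For every sufficiently large small full subcategory $J$ of an $(\infty,2)$-topos $\XX$, the restricted Yoneda embedding $N\colon\XX\to\PSh_{\CatS}(J)$ is a subcanonical presentation.
\end{lemma}
\begin{proof}
Choose a presentation $L\colon\PSh_{\CatS}(I)\to\XX$, and suppose that $c\mapsto Lh_c$ defines a functor $j\colon I\to J$. Then $Lj^\ast$ is cocontinuous and $\CatS$-linear, and it preserves oriented pullbacks. As $j^\ast N$ is the inclusion of $\XX$, we have $Lj^\ast N\simeq\id$. So $Lj^\ast$ is left adjoint to $N$ by (P2). The counit is an endomorphism of the identity of $\XX$ that is invertible on $J$. It is invertible everywhere, because $J$ generates $\XX$ under colimits and tensors.
\end{proof}

A map $f\colon x\to y$ in a presentable $(\infty,2)$-category is \emph{fully faithful} if
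\[
\delta_f\colon x^{\Delta^1}\to\Comma{x}{y}{x}
\]
is an equivalence. If $f'$ is a base change of $f$, then $\delta_{f'}$ is a base change of $\delta_f$. The fully faithful maps form the right class of the factorisation system generated by the maps $\partial\Delta^1\otimes c\to\Delta^1\otimes c$. Maps in the left class are \emph{essential surjections}. Since fully faithful maps are monomorphisms, $g$ is an essential surjection whenever some composite $gf$ is one. Cocontinuous $\CatS$-linear functors preserve essential surjections, and functors that preserve oriented pullbacks preserve fully faithful maps. By (P1), both classes are therefore detected pointwise in $\PSh_{\CatS}(I)$. In $\Cat(\BB)$, a functor is an essential surjection precisely if it is an effective epimorphism on objects.

\begin{definition}
An $(\infty,2)$-topos is \emph{regular} if its essential surjections are stable under base change.
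\end{definition}

\begin{example}
Idempotent completion is a localisation of $\CatS$ that preserves oriented pullbacks, because an arrow between retracts of $\alpha$ and $\beta$ is a retract of an arrow from $\alpha$ to $\beta$. Hence idempotent complete $\infty$-categories form an $(\infty,2)$-topos. It is not regular. The inclusion of the larger object into the walking retraction is an essential surjection in it, whose fibre over the other object is empty.
\end{example}

\section{Left exactness}
\label{sec:exactness}
In this chapter we show that regular $(\infty,2)$-topoi have left exact presentations. We fix a presentation $L\colon\PP=\PSh_{\CatS}(I)\to\XX$ and write $W$ for the class of maps that $L$ inverts. It has the two-out-of-three property and is closed under retracts and oriented pullbacks in $\Fun(\Delta^1,\PP)$. In \S~\ref{sec:bifibrations} we find base changes that preserve $W$ without any hypothesis on $\XX$. Regularity enters in \S~\ref{sec:covers}, and \S~\ref{sec:exactnessTheorem} completes the argument.

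\subsection{Bifibrations}
\label{sec:bifibrations}
For a map $(\pi,\rho)\colon Q\to a\times b$ in $\PP$, put
\[
Q^+=Q^{\Delta^1}\times_{a^{\Delta^1}}a,\qquad Q^-=Q^{\Delta^1}\times_{b^{\Delta^1}}b.
\]
These consist of the arrows in $Q$ that are inverted by $\pi$ and by $\rho$, respectively. We write $s$ and $t$ for source and target.

\begin{definition}
The map $Q\to a\times b$ is a \emph{bifibration} if the three maps
\[
(s,\rho)\colon Q^+\to\Comma{Q}{b}{b},\qquad
(\pi,t)\colon Q^-\to\Comma{a}{a}{Q},\qquad
Q^+\times_Q Q^-\to Q^{\Delta^1}
\]
are equivalences, where the last one is composition.
\end{definition}

Every oriented pullback $\Comma{a}{c}{b}\to a\times b$ is a bifibration. This can be checked on generalised objects. There the first two conditions say that an arrow in $c$ can be postcomposed with an arrow from $b$ and precomposed with one from $a$. The third says that a morphism $(u,v)$ factors uniquely as $(\id,v)$ followed by $(u,\id)$. Since the definition only involves limits and powers, bifibrations are closed under limits of spans. In particular, they are closed under fibre products and under base change along maps of the form $u\times v\colon a'\times b'\to a\times b$.

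\begin{lemma}
\label{lem:midpoint}
Let $A\to Q\leftarrow R$ be a cospan of bifibrations over $a\times b$. Then the inclusion $A\times_Q R\to\Comma{A}{Q}{R}$ has a retraction $\mu$ that is natural in the cospan and lies over $\pi\times\rho\colon A\times R\to a\times b$. Moreover, for $g\colon R\to Q$ the map $\delta_g$ is the base change of the diagonal $R\to R\times_Q R$ along $\mu\colon\Comma{R}{Q}{R}\to R\times_QR$.
\end{lemma}
\begin{proof}
The first two conditions give $A^+\simeq A\times_{Q,s}Q^+$ and $R^-\simeq Q^-\times_{t,Q}R$. Together with the third, they yield a natural equivalence
\[
\Comma{A}{Q}{R}\simeq A\times_Q Q^+\times_Q Q^-\times_Q R\simeq A^+\times_{t,Q,s}R^-.
\]
Let $\mu$ be induced by $t\colon A^+\to A$ and $s\colon R^-\to R$. It is a retraction of the map given by identity arrows. It lies over $\pi\times\rho$ because $\pi t\simeq\pi s$ on $A^+$ and $\rho s\simeq\rho t$ on $R^-$. By naturality, $\delta_g$ is the map $R^+\times_R R^-\to R^+\times_Q R^-$, which proves the last claim.
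\end{proof}

\begin{lemma}
\label{lem:baseChange}
Let $g\colon R\to Q$ be a map of bifibrations over $a\times b$ that lies in $W$. Let $A\to a'\times b'$ be a bifibration, and let $A\to Q$ be a map over some $u\times v\colon a'\times b'\to a\times b$. Then $A\times_QR\to A$ lies in $W$. In particular, the diagonal of $g$ lies in $W$.
\end{lemma}
\begin{proof}
We have $\Comma{a'}{a}{R}\simeq a'\times_{a,\pi s}R^-$, and $s\colon R^-\to R$ exhibits $a'\times_aR$ as a retract of this object, naturally in $R$. Hence $a'\times_aR\to a'\times_aQ$ is a retract of $\Comma{a'}{a}{R}\to\Comma{a'}{a}{Q}$ and lies in $W$. The dual argument applies to $v$. We may thus assume that $u$ and $v$ are identities. By Lemma~\ref{lem:midpoint}, the map $A\times_QR\to A$ is then a retract of $\Comma{A}{Q}{R}\to\Comma{A}{Q}{Q}$, which lies in $W$. For the last claim, take $A=R$ and use two-out-of-three.
\end{proof}

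\begin{proposition}
\label{prop:fullyFaithful}
If $g\in W$ is a map of bifibrations over $a\times b$ and $g'\colon r\to c$ is an arbitrary base change of $g$, then $Lg'$ is fully faithful.
\end{proposition}
\begin{proof}
Write $g\colon R\to Q$. By Lemma~\ref{lem:midpoint}, the map $\delta_{g'}$ is the base change of the diagonal of $g$ along
\[
\Comma{r}{c}{r}\to\Comma{R}{Q}{R}\xrightarrow{\mu}R\times_QR.
\]
The domain is a bifibration over $r\times r$, and the composite lies over the product of the maps $r\to R\to a$ and $r\to R\to b$. Lemma~\ref{lem:baseChange}, applied to the diagonal of $g$, shows that $\delta_{g'}\in W$. So $\delta_{Lg'}\simeq L\delta_{g'}$ is an equivalence.
\end{proof}

\subsection{Covers}
\label{sec:covers}
Call a map $f$ in $\PP$ \emph{$L$-surjective} if $Lf$ is an essential surjection, and a \emph{cover} if all of its base changes are $L$-surjective. Covers are closed under composition and base change. Every presheaf receives an essential surjection from a coproduct of representables, and coproducts in $\PP$ are universal. So it suffices to test base changes along maps from representables.

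In this section we assume that $\XX$ is regular and that the presentation is subcanonical.

\begin{lemma}
\label{lem:cover}
Every $L$-surjective map $f\colon x\to y$ with $y\in\XX$ is a cover.
\end{lemma}
\begin{proof}
Choose an essential surjection $\bigsqcup_{i\in S}c_i\to x$ with representable $c_i$, and put $u=L(\bigsqcup_i c_i)$. Regard the set $S$ as a constant presheaf. Both $S$ and $LS$ are groupoids, so oriented pullbacks over them are ordinary pullbacks. This has two consequences. First, the fibre of $u\to LS$ over $i$ is $Lc_i=c_i$. Second, for any $z\to LS$ the map $z\times_{LS}S\to z$ lies in $W$.

Now let $c\to y$ be a map from a representable and put $z=u\times_yc$. As $u\to y$ is an essential surjection in $\XX$, so is $z\to c$. Hence the composite
\[
\bigsqcup_i c_i\times_yc\simeq z\times_{LS}S\to z\to c
\]
is $L$-surjective. It factors through $x\times_yc\to c$, which is therefore $L$-surjective too.
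\end{proof}

\begin{proposition}
\label{prop:universal}
If $g\in W$ is a map of bifibrations over $a\times b$, then every base change of $g$ lies in $W$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:fullyFaithful}, it suffices to show that $g\colon R\to Q$ is a cover. Let $q\colon c\to Q$ be a map from a representable. The composite
\[
k\colon c^{\Delta^1}\to Q^{\Delta^1}=\Comma{Q}{Q}{Q}\xrightarrow{\mu}Q
\]
lies over $\pi q\times\rho q$. By Lemma~\ref{lem:baseChange}, the base change of $g$ along $k$ lies in $W$. Its codomain $c^{\Delta^1}$ belongs to $\XX$, so it is a cover by Lemma~\ref{lem:cover}. Since $q$ is the restriction of $k$ along $c\to c^{\Delta^1}$, the base change of $g$ along $q$ is $L$-surjective.
\end{proof}

\subsection{The exactness theorem}
\label{sec:exactnessTheorem}

\begin{theorem}
\label{thm:exactness}
The reflector of every subcanonical presentation of a regular $(\infty,2)$-topos preserves finite limits. Conversely, a localisation of $\PSh_{\CatS}(I)$ whose reflector preserves finite limits and powers by $\Delta^1$ is a regular $(\infty,2)$-topos.
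\end{theorem}
\begin{proof}
For the first claim, let $f\colon x\to y$ be in $W$. By (T1), we must show that all base changes of $f$ lie in $W$. The map $\delta_f$ lies in $W$ and is a map of bifibrations over $x\times x$. By Lemma~\ref{lem:baseChange}, the same holds for its diagonal. By Proposition~\ref{prop:universal}, all base changes of these two maps lie in $W$. In particular, $L$ carries every base change of $f$ to a fully faithful map. It remains to show that $f$ is a cover.

For a functor $j\colon K\to K'$ of $\infty$-categories, consider the map
\[
\langle j,f\rangle\colon x^{K'}\to x^K\times_{y^K}y^{K'}.
\]
For $j_1\colon\partial\Delta^1\to\Delta^1$ this is $\delta_f$. For the codiagonal $j_2\colon\Delta^1\sqcup_{\partial\Delta^1}\Delta^1\to\Delta^1$ it is the diagonal of $\delta_f$. For $\partial\Delta^1\to\Delta^0$ it is the diagonal of $f$. Now $\Delta^0$ is the walking equivalence. It is obtained from $\partial\Delta^1$ by adjoining arrows $\alpha\colon0\to1$ and $\beta,\gamma\colon1\to0$, and then homotopies $\beta\alpha\simeq\id$ and $\alpha\gamma\simeq\id$. This writes $\partial\Delta^1\to\Delta^0$ as a composite of three pushouts of $j_1$ and two pushouts of $j_2$ in $\CatS$. So the diagonal of $f$ is a composite of five base changes of $\delta_f$ and its diagonal. We conclude that the diagonal of any map in $W$ is a cover.

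Finally, factor $f$ as $x\to x\times_{Ly}y\to y$. The first map is a base change of the diagonal of $y\to Ly$, and hence a cover. The second is a base change of $x\to Ly$, which is a cover by Lemma~\ref{lem:cover}. This proves the first claim.

For the converse, the reflector preserves oriented pullbacks, so only regularity needs proof. Let $x\to y$ be an essential surjection in $\XX$. Factor it in $\PP$ as an essential surjection $x\to y'$ followed by a fully faithful map. Then $Ly'\to y$ is fully faithful and essentially surjective, so $y'\to y$ lies in $W$. Both $W$ and the essential surjections of $\PP$ are stable under base change. Hence every base change of $x\to y$ is $L$-surjective.
\end{proof}

\section{Directed $\infty$-topoi}
\label{sec:directed}
We now compare left exact localisations of enriched presheaves with $\infty$-topoi. The arguments do not depend on the categorical dimension, so we allow a general base of enrichment. We define directed $\infty$-topoi in \S~\ref{sec:definition}, construct them from localisations in \S~\ref{sec:envelope}, and go back in \S~\ref{sec:converse}. The main theorem is assembled in \S~\ref{sec:mainTheorem}.

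\subsection{Definition and examples}
\label{sec:definition}

\begin{definition}
A \emph{base} consists of a presentable cartesian closed $\infty$-category $\VV$ and a small dense full subcategory $\DD$, subject to the following condition. As a full subcategory of $\TT=\PSh(\DD)$, the $\infty$-category $\VV$ is an exponential ideal and consists of the local objects for a set $\Sigma$ of maps between compact objects. The base is \emph{cubical} if $\DD$ is closed under finite products.
\end{definition}

\begin{example}
\label{ex:bases}
By~\cite{rezk1,rezk2}, the pairs $(\CatS,\Delta)$ and $(\Cat_{(\infty,n)},\Theta_n)$ are bases. We obtain cubical bases by taking for $\DD$ the full subcategory $\square\subset\CatS$ of the cubes $(\Delta^1)^k$, or the full subcategory of $\Cat_{(\infty,n)}$ of finite products of objects of $\Theta_n$.

To see this, write $\Theta$ for $\Delta$ or $\Theta_n$. Its objects are retracts of objects of $\DD$. So there is a restriction functor $i^\ast\colon\TT\to\PSh(\Theta)$ with fully faithful adjoints $i_!$ and $i_\ast$, and $\VV$ embeds into $\TT$ through $i_\ast$. Thus we may take for $\Sigma$ the images under $i_!$ of the Segal and completeness maps, together with the maps $i_!i^\ast\theta\to\theta$ for $\theta\in\DD$. Here $i^\ast\theta$ is compact because it has finitely many non-degenerate cells; for $\Theta_n$ see~\cite{berger,br}. Lastly, $\VV$ is an exponential ideal since it is cartesian closed and $\DD$ is closed under products.
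\end{example}

An algebraic morphism $p\colon\TT\to\EE$ makes $\EE$ a presentable $\TT$-category, with $K\otimes z=pK\times z$ and $z^K=z^{pK}$. We call $z\in\EE$ a \emph{$\VV$-object} if $z^{K'}\to z^K$ is an equivalence for every $K\to K'$ in $\Sigma$. Equivalently, $\hom(y,z)\in\VV$ for all $y$. These objects form the presentable $\VV$-category $\EE_\VV\simeq\EE\otimes_\TT\VV$. Compact objects of $\TT$ are retracts of finite colimits of representables. Hence an algebraic morphism under $\TT$ that preserves powers by objects of $\DD$ also preserves $\VV$-objects.

\begin{definition}
\label{def:directed}
Fix a cubical base. A \emph{directed $\infty$-topos} is an $\infty$-topos $\EE$ with an algebraic morphism $p\colon\TT\to\EE$ such that for all $\theta\in\DD$:
\begin{enumerate}
\item[(D1)] the functor $(-)^\theta\colon\EE\to\EE$ preserves colimits;
\item[(D2)] the map $p(K^\theta)\to(pK)^\theta$ is an equivalence for all $K\in\TT$;
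\item[(D3)] $\EE_{/p\theta}$ is generated under colimits by the objects $p\theta'\times y\to p\theta'\to p\theta$, where $\theta'\to\theta$ is a map in $\DD$ and $y\in\EE$.
\end{enumerate}
For the base $(\CatS,\square)$ we write $\II=p\Delta^1$ and $\Cat(\EE,\II)=\EE_\VV$.
\end{definition}

Axiom (D3) says that a map over $p\theta$ is an equivalence as soon as it induces equivalences on the objects of sections over all $p\theta'\to p\theta$.

\begin{example}
For any $\infty$-topos $\BB$, the $\infty$-topos $\EE=\Fun(\square^\op,\BB)$ is directed, since $z^\theta=z(\theta\times-)$ and $\EE_{/p\theta}\simeq\Fun((\square_{/\theta})^\op,\BB)$. In this case $\Cat(\EE,\II)\simeq\BB\otimes\CatS\simeq\Cat(\BB)$.
\end{example}

\begin{example}
\label{ex:presheaves}
Let $(\VV,\DD)$ be any base and let $J$ be a small $\TT$-category. By (P1), the objects $\theta\otimes h_c$ corepresent jointly conservative cocontinuous functors on $\PSh_\TT(J)$. So $\PSh_\TT(J)$ is the $\infty$-topos of ordinary presheaves on the full subcategory that they span.

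The functor $p=-\otimes1$ is algebraic, and $K\otimes x\to pK\times x$ is an equivalence. This identifies the action of $\TT$ with the one induced by $p$, because $y\mapsto(y\times-\to\id)$ is a fully faithful monoidal functor into the endofunctors over the identity. The $\VV$-objects are the presheaves with values in $\VV$. By (P2), they form $\PSh_\VV(J_\VV)$, where $J_\VV$ is obtained by reflecting the mapping objects of $J$ into $\VV$.

If the base is cubical, then $\PSh_\TT(J)$ is directed. Axioms (D1) and (D2) hold pointwise, and (D3) follows from $\map(\theta'\otimes h_c,p\theta)\simeq\map(\theta',\theta)$.
\end{example}

Call a localisation of a presentable $\VV$-category \emph{left exact} if its reflector preserves finite limits and powers by objects of $\DD$. The next two sections prove the following result. By Example~\ref{ex:bases}, it applies to $(\infty,n)$-categories for all $n\geq2$.

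\begin{theorem}
\label{thm:representation}
Fix a cubical base. A presentable $\VV$-category is a left exact localisation of some $\PSh_\VV(I)$ if and only if it is equivalent to $\EE_\VV$ for a directed $\infty$-topos $\EE$.
\end{theorem}

\subsection{From localisations to directed $\infty$-topoi}
\label{sec:envelope}

\begin{lemma}
\label{lem:directedSheaves}
Let $\EE$ be directed, and let $S$ be a small set of maps in $\EE$ that is stable under powers by objects of $\DD$. Then the reflector $\Lambda\colon\EE\to\Shv(\EE,S)$ preserves these powers, and $\Shv(\EE,S)$ is directed.
\end{lemma}
\begin{proof}
By (D1), the functor $\Lambda((-)^\theta)$ is algebraic. It inverts $S$, so by (T3) it inverts every unit $z\to\Lambda z$. As a left exact localisation, $\Shv(\EE,S)$ is an exponential ideal. Hence $\Lambda(z^\theta)\simeq(\Lambda z)^\theta$. Axioms (D1) and (D2) for $\Lambda p$ follow. Axiom (D3) holds because $\EE_{/p\theta}\to\Shv(\EE,S)_{/\Lambda p\theta}$ is cocontinuous and essentially surjective: a preimage of $z$ is $z\times_{\Lambda p\theta}p\theta$.
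\end{proof}

\begin{proposition}
\label{prop:envelope}
Fix any base and a small $\VV$-category $I$. Let $W$ be a class of maps in $\PSh_\VV(I)$ that is stable under base change, diagonals and powers by objects of $\DD$. Suppose that every map in $W$ is a filtered colimit of maps in a fixed small subset $S\subset W$. Then the $W$-local objects of $\PSh_\TT(I)$ form a subtopos $\EE$, and $\EE_\VV$ consists of the $W$-local objects of $\PSh_\VV(I)$. If the base is cubical, then $\EE$ is directed, and $\EE_\VV$ is a left exact localisation of $\PSh_\VV(I)$.
\end{proposition}
\begin{proof}
We may enlarge $S$ so that it is stable under powers by objects of $\DD$. We claim that $\EE=\Shv(\PSh_\TT(I),S)$. Since $\Sigma$ consists of maps between compact objects, $\PSh_\VV(I)$ is closed under filtered colimits in $\PSh_\TT(I)$. So every $S$-sheaf is $W$-local.

Conversely, let $w\colon x\to y$ be a map in $S$ or one of its iterated diagonals, so that $w\in W$. Let $z\to y$ be any map in $\PSh_\TT(I)$. By Example~\ref{ex:presheaves}, $z$ is a colimit of objects $\theta\otimes h_c$, and these lie in $\PSh_\VV(I)$. As colimits in $\PSh_\TT(I)$ are universal, the base change of $w$ to $z$ is a colimit of maps in $W$. So every $W$-local object is an $S$-sheaf, which proves the claim.

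Powers in $\EE$ are computed in $\PSh_\TT(I)$, whence $\EE_\VV=\EE\cap\PSh_\VV(I)$. If the base is cubical, Lemma~\ref{lem:directedSheaves} shows that $\EE$ is directed and that its reflector preserves powers by objects of $\DD$. The reflector then preserves $\VV$-objects, and restricts to a reflector $\PSh_\VV(I)\to\EE_\VV$ with the required properties.
\end{proof}

\subsection{From directed $\infty$-topoi to localisations}
\label{sec:converse}
In this section the base is cubical. Let $J$ be a small $\TT$-category with powers by objects of $\DD$. For $a\in\PSh_\TT(J)$ and $\theta\in\DD$, define $a_\theta\in\PSh(J_0)$ by $a_\theta(c)=\map(\theta\otimes h_c,a)$. The functors $(-)_\theta$ are jointly conservative and preserve limits and colimits. On generators they are given by
\begin{equation}
\label{eq:level}
(\theta'\otimes h_c)_\theta\simeq\map(\theta,\theta')\times\map_{J_0}(-,c^\theta).
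\end{equation}

\begin{lemma}
\label{lem:kan}
Let $J$ and $J'$ be small $\TT$-categories with finite limits and powers by objects of $\DD$, and let $g\colon J\to J'$ be a $\TT$-functor that preserves both. Then $g_!\colon\PSh_\TT(J)\to\PSh_\TT(J')$ preserves finite limits.
\end{lemma}
\begin{proof}
The mate of $(g^\ast b)_\theta\simeq g_0^\ast(b_\theta)$ is a map $(g_0)_!(a_\theta)\to(g_!a)_\theta$ between cocontinuous functors of $a$. By \eqref{eq:level} it is invertible on generators, and hence everywhere. Now $(g_0)_!$ preserves finite limits by (T2).
\end{proof}

Let $\EE$ be directed. Choose small full subcategories $A\subset\TT$ and $J\subset\EE$, both closed under finite limits and powers by objects of $\DD$, such that $\DD\subset A$, $p(A)\subset J$ and $J_0$ is dense in $\EE$. The inclusion of $J$ induces an adjunction and a functor
\[
F\colon\PSh_\TT(J)\rightleftarrows\EE\colon N,\qquad\ell\colon\PSh(J_0)\to\EE.
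\]
By (T2), $\ell$ is a left exact reflector. Our aim is to prove the same for $F$. Note that $F$ preserves finite products, since it does so on the generators $\theta\otimes h_c$ and products distribute over colimits.

\begin{lemma}
\label{lem:levelwise}
If $\ell(f_\theta)$ is an equivalence for all $\theta\in\DD$, then so is $F(f)$.
\end{lemma}
\begin{proof}
Let $u^\ast\colon\PSh_\TT(J)\to\Fun(\DD^\op,\PSh(J_0))$ send $a$ to $(a_\theta)_\theta$, and let $u_!$ be its left adjoint. There are natural equivalences
\[
Fu_!b\simeq\int^{\theta}p\theta\times\ell(b_\theta),\qquad
\ell((u_!b)_\theta)\simeq\ell(b_\theta)^\theta.
\]
Indeed, all four functors of $b$ are cocontinuous, the last one by (D1). On the presheaf represented by $(\theta',c)$, the first two are naturally $p\theta'\times c$. The last two are naturally $\map(\theta,\theta')\times c^\theta$, by \eqref{eq:level} and (D1).

So if $f$ satisfies the hypothesis, then $u_!u^\ast f$ does too, and $F$ inverts $u_!u^\ast f$. As $u^\ast$ is monadic, $f$ is the colimit of its bar resolution $(u_!u^\ast)^{\bullet+1}f$. The claim follows.
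\end{proof}

For $K\in A$, write $\underline K=K\otimes1$ for the constant presheaf on $J$, so that $F\underline K\simeq pK$. Given a map $z\to pK$ in $\EE$, we use the unit $\underline K\to NpK$ to define
\[
\nu(z)=Nz\times_{NpK}\underline K.
\]

\begin{lemma}
\label{lem:families}
The composite $F\nu(z)\to FNz\to z$ is an equivalence.
\end{lemma}
\begin{proof}
We have $\ell(\nu(z)_\theta)\simeq z^\theta\times_{(pK)^\theta}K(\theta)$, where the $\infty$-groupoid $K(\theta)$ is regarded as a constant object of $\EE$. By (D1) and universality of colimits, this is cocontinuous in $z\in\EE_{/pK}$. Lemma~\ref{lem:levelwise} thus shows that $F\nu$ is cocontinuous on $\EE_{/pK}$.

Since $pK$ is a colimit of objects $p\theta$, axiom (D3) implies that $\EE_{/pK}$ is generated under colimits by the objects $p\theta\times c$, for maps $\theta\to K$ and $c\in J$. As $\nu(p\theta\times c)\simeq\nu(p\theta)\times h_c$ and $F$ preserves finite products, we are reduced to the case $z=p\theta$.

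By (D2) and Lemma~\ref{lem:kan}, the functor $p_!\colon\PSh_\TT(A)\to\PSh_\TT(J)$ preserves finite limits. So it carries the pullback square defining $h_\theta\times_{h_K}\underline K$ to the one defining $\nu(p\theta)$. By (P2) we have $Fp_!\simeq p\circ\ev_1$, and this functor preserves finite limits as well. Hence $F\nu(p\theta)\simeq p\theta\times_{pK}pK\simeq p\theta$, as required.
\end{proof}

\begin{proposition}
\label{prop:converse}
The functor $N$ is fully faithful, and $F$ preserves finite limits and powers by objects of $\DD$.
\end{proposition}
\begin{proof}
The first claim is the case $K=1$ of Lemma~\ref{lem:families}. Let $\GG'$ be the small $\infty$-category of triples $(z\in J,\,K\in A,\,z\to pK)$. It has finite limits, which are computed componentwise. Let $\GG\subset\GG'$ be spanned by the projections $p\theta\times c\to p\theta$. The construction $\nu$ defines a functor $\GG'\to\PSh_\TT(J)$ that sends such a projection to $\theta\otimes h_c$. Moreover,
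\[
\map(\theta\otimes h_c,\nu(z))\simeq\map(p\theta\times c,z)\times_{\map(p\theta\times c,pK)}\map(\theta,K)
\]
is the corresponding mapping $\infty$-groupoid of $\GG'$. By Example~\ref{ex:presheaves}, this identifies $\PSh_\TT(J)$ with $\PSh(\GG)$, and the cocontinuous extension of $\nu$ with the restriction functor $r\colon\PSh(\GG')\to\PSh(\GG)$. By Lemma~\ref{lem:families}, $F\nu$ is the projection $\GG'\to\EE$. Hence $Fr$ preserves finite limits by (T2). As $r$ has a fully faithful right adjoint $r'$, the same follows for $F\simeq Frr'$.

Finally, $F(a^\theta)\to(Fa)^\theta$ is a map between cocontinuous functors of $a$. For $a=\theta'\otimes h_c$ it is the map $p(\theta'^{\,\theta})\times c^\theta\to(p\theta')^\theta\times c^\theta$, which is invertible by (D2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:representation}]
Given a left exact localisation of $\PSh_\VV(I)$, the maps that its reflector inverts form an accessible class which satisfies the hypotheses of Proposition~\ref{prop:envelope}. This produces $\EE$. Conversely, let $\EE$ be directed. By Proposition~\ref{prop:converse}, both $F$ and $N$ preserve $\VV$-objects. By Example~\ref{ex:presheaves}, their restrictions exhibit $\EE_\VV$ as a left exact localisation of $\PSh_\VV(J_\VV)$.
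\end{proof}

\subsection{The structure of $(\infty,2)$-topoi}
\label{sec:mainTheorem}
From now on, directed $\infty$-topoi are taken over the base $(\CatS,\square)$.

\begin{theorem}
\label{thm:main}
For a presentable $(\infty,2)$-category $\XX$, the following are equivalent:
\begin{enumerate}
\item $\XX$ satisfies fibrational descent, and its essential surjections are stable under base change;
\item $\XX$ is an accessible localisation of an $(\infty,2)$-category of $\CatS$-valued presheaves whose reflector preserves finite limits and powers by $\Delta^1$;
\item $\XX\simeq\Cat(\EE,\II)$ for a directed $\infty$-topos $(\EE,\II)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (1) and (2) are equivalent by Theorem~\ref{thm:am}, Lemma~\ref{lem:subcanonical} and Theorem~\ref{thm:exactness}. Conditions (2) and (3) are equivalent by Theorem~\ref{thm:representation}.
\end{proof}

Recall that $x\to y$ is a \emph{left fibration} if $x^{\Delta^1}\to\Comma{x}{y}{y}$ is an equivalence. Right fibrations are defined dually.

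\begin{theorem}
\label{thm:general}
Every $(\infty,2)$-topos $\XX$ is a localisation of $\Cat(\EE,\II)$ for a directed $\infty$-topos $(\EE,\II)$ such that
\begin{enumerate}
\item the reflector preserves oriented pullbacks;
\item if $x\to y$ is a left or right fibration in $\Cat(\EE,\II)$ and $y\in\XX$, then $x\in\XX$.
\end{enumerate}
In particular, $\XX$ and $\Cat(\EE,\II)$ have the same groupoids.
\end{theorem}
\begin{proof}
Choose a presentation $L\colon\PP\to\XX$, and let $W'$ consist of the left fibrations and the right fibrations that $L$ inverts. This is a union of two accessible classes that are closed under filtered colimits, and it is stable under powers by $\Delta^1$. A left fibration $x\to y$ is a map of bifibrations over $1\times y$. Any map $y'\to y$ is a map of bifibrations lying over $1\times y'\to1\times y$. By Lemma~\ref{lem:baseChange} and the dual observation, $W'$ is therefore stable under base change and diagonals.

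Proposition~\ref{prop:envelope} now gives $(\EE,\II)$ with $\XX\subset\Cat(\EE,\II)\subset\PP$, and (1) is inherited from $L$. If $x\to y$ is a left fibration as in (2), then so is $Lx\to y$, and hence so is $x\to Lx$. The latter is then a map in $W'$ between $W'$-local objects, so it is an equivalence. The case of right fibrations is dual.
\end{proof}

\section{Applications}
\label{sec:applications}
In \S~\ref{sec:typeTheory} we interpret simplicial type theory in regular $(\infty,2)$-topoi. In \S~\ref{sec:recognition} and \S~\ref{sec:covering} we determine how far these are from the $(\infty,2)$-categories $\Cat(\BB)$.

\subsection{Simplicial type theory}
\label{sec:typeTheory}
We take simplicial type theory to be homotopy type theory with a postulated interval, that is, a total order with distinct least and greatest elements; compare~\cite{gwb,djkl}. By~\cite{shulman}, it can be interpreted in every $\infty$-topos with such an interval, given enough inaccessible cardinals for the universes. The closed \emph{Rezk types}, which are its synthetic categories, are the objects that are internally local for the inclusion of the spine of $\Delta^2$ and for the map from the walking equivalence to the point.

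\begin{theorem}
\label{thm:typeTheory}
Every regular $(\infty,2)$-topos $\XX$ is the $(\infty,2)$-category of Rezk types in an $\infty$-topos $\EE$ with a totally ordered interval. Moreover, each classifier $\Omega_\ast\to\Omega$ of relatively $\kappa$-compact cocartesian fibrations in $\XX$ is univalent in $\EE$. More precisely, for every $\Gamma\in\EE$, pullback identifies $\map(\Gamma,\Omega)$ with the $\infty$-groupoid of those maps to $\Gamma$ whose base changes to objects of $\XX$ are relatively $\kappa$-compact cocartesian fibrations in $\XX$.
\end{theorem}
\begin{proof}
Choose a left exact presentation $L$ of $\XX$. Apply Proposition~\ref{prop:envelope} to the maps inverted by $L$, this time over the base $(\CatS,\Delta)$. We obtain an algebraic morphism $p\colon\PSh(\Delta)\to\EE$ with $\EE_\VV=\XX$. The axioms for an interval only involve finite limits and unions, so they hold for $p\Delta^1$. An object is a Rezk type precisely if all simplicial $\infty$-groupoids of maps into it are complete Segal spaces, which means that it lies in $\EE_\VV$.

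For $x\in\PSh_{\CatS}(I)$, the reflection of $x$ into $\EE$ is $Lx$. So every $\Gamma\in\EE$ is a colimit of objects $c_i\in\XX$. By descent, the pullback map $\map(\Gamma,\Omega)\to(\EE_{/\Gamma})^\simeq$ is the limit of the corresponding maps for the $c_i$. Each of these is the inclusion of the relatively $\kappa$-compact cocartesian fibrations. The claim follows.
\end{proof}

Consequently, whatever is proved about Rezk types in this type theory holds in every regular $(\infty,2)$-topos, including those whose objects have empty cores. The reason is that a variable now ranges over generalised objects in an arbitrary context, and not only over maps from groupoids. Extension types are understood up to homotopy here. We make no claim about the modal extensions of~\cite{gwb,gwb2}, which postulate opposites and well-behaved cores.

\subsection{A characterisation of $\Cat(\BB)$}
\label{sec:recognition}

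\begin{theorem}
\label{thm:recognition}
An $(\infty,2)$-category is equivalent to $\Cat(\BB)$ for an $\infty$-topos $\BB$ if and only if it is a regular $(\infty,2)$-topos in which every object receives an essential surjection from a groupoid.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, $\Cat(\BB)$ is a regular $(\infty,2)$-topos, and $\mathsf C_0\to\mathsf C$ is essentially surjective for every $\BB$-category $\mathsf C$.

Conversely, let $\XX$ be as stated, choose a left exact presentation $L\colon\PP\to\XX$, and put $\BB=\Grpd(\XX)$. Let $R\colon\XX\to\Cat(\BB)$ send $x$ to the sheaf $\hom(-,x)$, so that $(Rx)_n=(x^{\Delta^n})^\simeq$. As $R$ preserves powers, it suffices to show that it is an equivalence of underlying $\infty$-categories. Its left adjoint is
\[
\Psi(\mathsf C)=L\widetilde{\mathsf C},\qquad\widetilde{\mathsf C}=\int^{n}\Delta^n\otimes\mathsf C_n\in\PP.
\]
Here $\widetilde{\mathsf C}(c)$ is the $\infty$-category given by the complete Segal space $\mathsf C_\bullet(c)$. Hence $\Psi$, like $R$, preserves oriented pullbacks and is the identity on $\BB$.

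Applying $R\Psi$ to $\mathsf C_1\simeq\Comma{\mathsf C_0}{\mathsf C}{\mathsf C_0}$ shows that the unit $\eta\colon\mathsf C\to R\Psi\mathsf C$ is fully faithful. Put $g=(\Psi\mathsf C)^\simeq$. The pullback $\mathsf C_0\times_{\Psi\mathsf C}g$ is a groupoid, so it agrees with its core $\mathsf C_0$. Thus $\eta_0\colon\mathsf C_0\to g$ is a base change of the essential surjection $\mathsf C_0\to\Psi\mathsf C$, and is one itself by regularity. Monomorphisms of groupoids are fully faithful, so $\eta_0$ is an effective epimorphism in $\BB$. Hence $\eta$ is an equivalence.

For $x\in\XX$ we have $(Rx)_1\simeq\Comma{x^\simeq}{x}{x^\simeq}$, so $\widetilde{Rx}\to x$ is pointwise fully faithful. Applying $L$ shows that the counit $\Psi Rx\to x$ is fully faithful. Every map from a groupoid to $x$ factors through the counit, which is therefore essentially surjective as well.
\end{proof}

\subsection{Covering by $\Cat(\BB)$}
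\label{sec:covering}
An \emph{algebraic morphism} of regular $(\infty,2)$-topoi is a cocontinuous $\CatS$-linear functor that preserves finite limits and powers by $\Delta^1$. Call a map $f$ \emph{$\infty$-connected} if $f^{\Delta^1}$ and all of its iterated diagonals are essential surjections. Call $\XX$ \emph{hypercomplete} if all such maps are equivalences. Every $\PSh_{\CatS}(I)$ is hypercomplete, and $\Cat(\BB)$ is hypercomplete precisely if $\BB$ is.

\begin{theorem}
\label{thm:covering}
For every regular $(\infty,2)$-topos $\XX$ there are a hypercomplete $\infty$-topos $\BB$ and an algebraic morphism $\Phi\colon\XX\to\Cat(\BB)$ that reflects essential surjections and inverts exactly the $\infty$-connected maps. In particular, $\Phi$ is conservative if $\XX$ is hypercomplete.
\end{theorem}
\begin{proof}
Choose a subcanonical presentation $L\colon\PP=\PSh_{\CatS}(I)\to\XX$ in which $I\subset\XX$ is closed under finite limits. By Theorem~\ref{thm:exactness} and regularity, every $L$-surjective map is a cover. Declare a sieve $U$ on $c\in I_0$ to be covering if $\bigsqcup_{d\in U}h_d\to h_c$ is $L$-surjective. Since $L$-surjective maps are stable under base change, coproducts and composition, this is a Grothendieck topology. Let $\BB$ be its $\infty$-topos of hypersheaves, and consider the algebraic morphism
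\[
\Phi\colon\PP\to\Fun(I_0^\op,\CatS)\simeq\Cat(\PSh(I_0))\to\Cat(\BB).
\]

Let $f\colon x\to y$ be a map in $\PP$. Then $\Phi(f)_0$ is an effective epimorphism if and only if, for every $h_c\to y$, the sieve $U$ of those $d\to c$ that lift to $x$ is covering. The maps $\bigsqcup_{d\in U}h_d\to h_c$ and $x\times_yh_c\to h_c$ have the same essential image. So this happens if and only if $f$ is a cover, that is, $L$-surjective.

Now $\Phi(f)$ is an equivalence if and only if $\Phi(f)_1\simeq\Phi(f^{\Delta^1})_0$ is one. As $\BB$ is hypercomplete, this means that this map and its iterated diagonals are effective epimorphisms. By the previous paragraph, that is the case precisely if $Lf$ is $\infty$-connected. In particular $\Phi$ factors through $L$, and its restriction to $\XX$ has the required properties.
\end{proof}

A hypercomplete $\infty$-topos has a conservative algebraic morphism to the sheaves on a complete Boolean algebra~\cite[\S~A.4]{sag}. So Theorem~\ref{thm:covering} also gives a form of Barr's theorem for $(\infty,2)$-topoi.

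Since the identity of $\Cat(\BB)$ is conservative for every $\BB$, one might hope to remove hypercompleteness by a better choice of $\BB$. This is impossible. The example below adapts Wieland's non-hypercomplete $\infty$-topos~\cite[Warning~7.2.2.31]{htt}.

\begin{proposition}
\label{prop:invisible}
There are a regular $(\infty,2)$-topos $\XX$ and a non-terminal groupoid $z\in\XX$ such that $\Phi(z)$ is terminal for every $\infty$-topos $\BB$ and every algebraic morphism $\Phi\colon\XX\to\Cat(\BB)$.
\end{proposition}
\begin{proof}
Let $M$ be the category with one object and endomorphisms $\mathbb N$. It is a commutative monoid in $\CatS$ with groupoidification $S^1$. By Example~\ref{ex:presheaves}, the $\infty$-topos $\EE_n$ of objects of $\TT$ with an action of $M^n$ is directed. Let $\EE$ be the colimit, among $\infty$-topoi and algebraic morphisms, of the restrictions $\EE_n\to\EE_{n+1}$ along the projections $M^{n+1}\to M^n$. By~\cite[Theorem~6.3.3.1]{htt}, an object $z\in\EE$ is a sequence $z_n\in\EE_n$ with $z_n\simeq z_{n+1}^{hM}$. We have $z\simeq\colim_n\iota_nz_n$, where $\iota_n\colon\EE_n\to\EE$ are the structure maps.

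Powers in $\EE$ are computed componentwise. The restriction functors commute with $(-)^\theta$, so the right adjoints of $(-)^\theta$ commute with $(-)^{hM}$ and define a right adjoint on $\EE$ componentwise. This gives (D1). It also shows that the $\iota_n$ preserve powers by cubes, which gives (D2). Axiom (D3) holds since $\EE_{/p\theta}$ is the colimit of the $(\EE_n)_{/p\theta}$. Thus $\XX=\Cat(\EE,\II)$ is a regular $(\infty,2)$-topos.

Its groupoids form the $\infty$-topos $\AA=\lim_n\Fun(B(S^1)^n,\SS)$, with the limit taken along homotopy fixed points. This classifies sequences of $S^1$-torsors. The $n$th universal torsor is $\iota_nS^1$, where $M^n$ acts through its last factor. The trivial torsors define a point $e^\ast\colon\AA\to\SS$, given by $e^\ast z=\colim_nz_n$.

Let $\Phi\colon\XX\to\Cat(\BB)$ be algebraic, and let $M^n$ act on $M$ through its last factor too. The map $M\to1$ is essentially surjective. Its diagonal is essentially surjective and, as $M$ has no non-trivial isomorphisms, a monomorphism. These properties are preserved by $\Phi\iota_n$, and they force $\Phi(\iota_nM)_0\simeq1$. The equivariant map $M\to S^1$ now provides a section of $\Phi(\iota_nS^1)$. So all of these torsors are trivial, and $\Phi|_\AA$ factors through $e^\ast$.

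It remains to find a non-terminal $z\in\AA$ with $e^\ast z\simeq1$. We work with complexes over a field $k$. Let $H=C^\ast(S^3;k)[2]$ with the Hopf action of $S^1$, and let $D=C^\ast(S^2;k)[2]$. For every complex $Y$ with trivial action, there is a natural equivalence $(H\otimes Y)^{hS^1}\simeq D\otimes Y$. Let $u$ generate $\pi_0D\cong k$, and let $D^{\otimes\infty}$ be the colimit of the $D^{\otimes r}$ along the maps $\id\otimes u$. Then $D\otimes D^{\otimes\infty}\simeq D^{\otimes\infty}$. So the complexes $Z_n=H^{\otimes n}\otimes D^{\otimes\infty}$, with their actions of $(S^1)^n$, satisfy $Z_n\simeq Z_{n+1}^{hS^1}$. Put $z_n=\Omega^\infty Z_n$.

The object $z$ is not terminal, as $\pi_0Z_0\neq0$. On the other hand, each class in $\pi_\ast Z_n$ is a finite sum of tensors with almost all factors equal to $u$, and $D\to H$ kills $u$ because $\pi_0H=0$. Hence $\colim_nZ_n\simeq0$, and $e^\ast z$ is contractible.
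\end{proof}

\end{document}
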